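\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bC}{\mathbf C}
\newcommand{\cR}{\mathcal R}
\newcommand{\sA}{\mathfrak A}
\newcommand{\sB}{\mathfrak B}
\newcommand{\sC}{\mathfrak C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Stable-driven SDE with distributional drift: a short proof]{A short proof of weak well-posedness for SDEs driven by multiplicative cylindrical $\alpha$-stable noise with distributional drift}
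\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a non-degenerate symmetric $\alpha$-stable process in $\R^d$, possibly cylindrical, with $\alpha\in(1,2)$. Hao and Wu proved that
\[
\mathrm dX_t=b(t,X_t)\dif t+\sigma(t,X_{t-})\dif L_t
\]
has a unique weak solution satisfying Krylov's estimate when $\sigma$ is elliptic and Lipschitz and $b\in L^\infty_T\bC^{-\beta}$ with $0<\beta<\alpha-1$, under a condition on $\dv b$ if $\beta\ge\frac{\alpha-1}2$. We give a short, self-contained proof that does not solve the Kolmogorov equation. Each Littlewood--Paley block of the source term is assigned an explicit smooth approximate solution, and one bound on the remainders yields both Krylov's estimate and uniqueness. The proof only needs $\sigma$ to be H\"older continuous of order greater than $\beta$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

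We begin with the stochastic differential equation (SDE)
\[
\mathrm dX_t=b(t,X_t)\dif t+\sigma(t,X_t)\dif W_t,
\]
where $W$ is a Brownian motion, $\sigma$ is elliptic, and $b(t,\cdot)$ is a distribution in the Besov space $\bC^{-\beta}$. Weak well-posedness is known for $\beta<\frac12$; see \cite{BC01,ZZ18}. With additive noise, it is also known for $\beta<\frac23$ once the drift is suitably enhanced \cite{DD16,CC18}, and for $\beta<1$ under conditions on $\dv b$ \cite{GP,HZ}.

This paper concerns the corresponding equation with jumps. Fix $T>0$ and $\alpha\in(1,2)$, and consider on $[0,T]$ the SDE in $\R^d$
\begin{equation}\label{SDE}
\mathrm dX_t=b(t,X_t)\dif t+\sigma(t,X_{t-})\dif L_t .
\end{equation}
Here $L$ is a symmetric $\alpha$-stable process with L\'evy measure
\begin{equation}\label{nu}
\nu(B)=\int_0^\infty\!\!\int_{\mathbb S^{d-1}}\mathbf 1_B(r\theta)\,\Sigma(\mathrm d\theta)\,\frac{\mathrm dr}{r^{1+\alpha}},
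\end{equation}
and $\Sigma$ is a finite symmetric measure on the sphere. Our only other assumption on the noise is non-degeneracy:

\medskip\noindent
{\bf (ND)} $\int_{\mathbb S^{d-1}}|\xi\cdot\theta|\,\Sigma(\mathrm d\theta)>0$ for all $\xi\ne0$.

\medskip\noindent
This covers the cylindrical process, whose coordinates are independent and whose L\'evy measure is carried by the axes. In that case the jump measures of \eqref{SDE} at two nearby points are typically mutually singular, so they cannot be compared through densities.

\subsection{Main results}

Fix a probability density $\phi\in C_c^\infty(\R^d)$, and set $\phi_n:=n^d\phi(n\,\cdot)$ and $b_n(t):=b(t)*\phi_n$. We use the notion of solution of \cite{HW}, which goes back to \cite{BC01}.

\begin{definition}[Weak solutions]\label{def}
A weak solution of \eqref{SDE} with initial law $\mu$ consists of a stochastic basis $(\Omega,\sF,(\sF_t),\mathbb P)$, an $(\sF_t)$-$\alpha$-stable process $L$ with L\'evy measure $\nu$, and a c\`adl\`ag adapted process $X$ with $X_0\sim\mu$, such that almost surely
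\[
X_t=X_0+A_t+\int_0^t\sigma(r,X_{r-})\dif L_r,\qquad t\in[0,T],
\]
where, for each $t$, $A_t=\lim_{n\to\infty}\int_0^tb_n(r,X_r)\dif r$ in $L^2(\Omega)$.
\end{definition}

Under scaling, the noise has order $\alpha$ and the drift has order $1+\beta$, so the subcritical range is $\beta<\alpha-1$. The main earlier results in this range are as follows.
\begin{enumerate}[(i)]
\item H\"older drifts were treated in \cite{Pr12} for additive noise and in \cite{CZZ21} for multiplicative noise.
\item For $0<\beta<\frac{\alpha-1}2$, see \cite{ABM20,CM22} for additive noise and \cite{LZ22} for jump kernels with a density. For additive noise and enhanced drifts, \cite{KP22} reaches $\beta<\frac{2(\alpha-1)}3$.
\item Hao and Wu \cite[Theorem 1.3]{HW} allow every noise satisfying {\bf (ND)} and every elliptic Lipschitz $\sigma$. They assume that
\begin{equation}\label{HWb}
\begin{aligned}
&\text{either}&&0<\beta<\tfrac{\alpha-1}2\ \text{ and }\ b\in L^\infty_T\bC^{-\beta},\\
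&\text{or}&&\tfrac{\alpha-1}2\le\beta<\alpha-1\ \text{ and }\ b,\dv b\in L^\infty_T\bC^{-\beta}.
\end{aligned}
\end{equation}
\end{enumerate}

Our purpose is to give a simple proof of the theorem in (iii). We work under the following hypotheses, which contain both cases of \eqref{HWb}.

\medskip\noindent
{\bf (H$^\sigma$)} The matrix-valued function $\sigma$ is Borel, and there are $c_0\ge1$ and $\eta\in(\beta,1]$ such that, for all $t,x,y,\xi$,
\[
c_0^{-1}|\xi|\le|\sigma(t,x)\xi|\le c_0|\xi|,\qquad |\sigma(t,x)-\sigma(t,y)|\le c_0|x-y|^\eta .
\]

\noindent
{\bf (H$^b$)} $b\in L^\infty_T\bC^{-\beta}$, and $\dv b\in L^\infty_T\bC^{-\kappa}$ for some $\kappa\in[1,\alpha-\beta)$.

\begin{theorem}[Weak well-posedness]\label{main}
Let $\alpha\in(1,2)$ and $\beta\in(0,\alpha-1)$, and assume {\bf (ND)}, {\bf (H$^\sigma$)} and {\bf (H$^b$)}. For every probability measure $\mu$ on $\R^d$, the SDE \eqref{SDE} has a weak solution with initial law $\mu$ that satisfies Krylov's estimate: for each $p\in[1,\infty)$ there is a constant $c$ such that
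\begin{equation}\label{Kry}
\Big\|\int_{t_0}^{t_1}f(r,X_r)\dif r\Big\|_{L^p(\Omega)}\le c\,(t_1-t_0)^{\frac{\alpha-\beta}\alpha}\|f\|_{L^\infty_T\bC^{-\beta}}
\end{equation}
for all $f\in L^1_TC_b(\R^d)$ and $0\le t_0<t_1\le T$. Any two weak solutions with initial law $\mu$ that satisfy \eqref{Kry} with $p=2$ have the same law. This law does not depend on $\phi$.
\end{theorem}

\begin{remark}[Scope]
Theorem \ref{main} contains \cite[Theorem 1.3]{HW}. A Lipschitz $\sigma$ corresponds to $\eta=1$. In the first case of \eqref{HWb}, $\dv b\in L^\infty_T\bC^{-1-\beta}$ automatically, and we take $\kappa=1+\beta<\alpha-\beta$. In the second case we take $\kappa=1$. The extension to $\beta<\eta<1$ comes with the method. The stability estimate \cite[Theorem 1.5]{HW} is a separate result, which we do not discuss.
\end{remark}

\subsection{Comparison with \texorpdfstring{\cite{HW}}{Hao--Wu}}

To our knowledge, \cite{HW} contains the only previous proof of the theorem in (iii). It solves the Kolmogorov equation
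\begin{equation}\label{PDE}
\p_su+\sL_\sigma u+b\cdot\nabla u+f=0
\end{equation}
in $L^\infty_T\bC^{\alpha-\beta}$, where $\sL_\sigma$ is the generator of the driftless SDE. This requires extending $\sL_\sigma$ to an operator $\bC^{\alpha-\beta}\to\bC^{-\beta}$, defining $b\cdot\nabla u$ by paraproducts, and proving Schauder estimates in negative spaces. The analysis rests on heat kernel and commutator estimates from \cite{CHZ20}, and these use the Lipschitz continuity of $\sigma$. An It\^o formula for the non-smooth solution $u$ is then derived from $q$-variation bounds and pathwise Young integration.

We need none of these steps. For a block $f_j$ of $f$ at frequency $2^j$, let $v^y$ solve the driftless equation with $\sigma$ frozen at the point $y$. We evaluate $v^y$ at $y$ and then cut off the high frequencies:
\begin{equation}\label{idea}
u_j(s):=S_{j+1}\big[\,y\mapsto v^y(s,y)\,\big].
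\end{equation}
This function is smooth in space. A direct computation shows that it solves the driftless equation up to an error of size $2^{-\eta j}\|f_j\|_\infty\lesssim2^{(\beta-\eta)j}$ \emph{in the supremum norm}. These errors are summable, so $\sL_\sigma$ never has to act on a rough function. On a short time interval, the errors and the terms $b_n\cdot\nabla u_j$ together have at most half the $\bC^{-\beta}$ norm of $f$, uniformly in $n$.

Now let $N$ be the norm of the functional $f\mapsto\E\int f(r,X_r)\dif r$ on an interval of length $\delta$. For the mollified SDE, It\^o's formula gives $N\le c\delta^{1-\beta/\alpha}+N/2$, which leads to Krylov's estimate. For the difference of the functionals of two solutions it gives $N\le N/2$, which is uniqueness.

\smallskip\noindent
\emph{Origin of the ideas.} Absorbing an error into the norm of such a functional is the method of Stroock and Varadhan \cite{SV}, in the form given by Bass and Perkins \cite{BP09}; see \cite{CMP20} for stable noise. Freezing coefficients block by block is used for a priori estimates in \cite{HWZ20,CHZ20}, and inverting an operator block by block is familiar from paradifferential calculus. Other treatments of singular L\'evy measures use Levi's parametrix \cite{KKR} or a conic maximum principle \cite{LiZ}. The use of $\dv b$ in Lemma \ref{drift} follows \cite{GP,HZ,HW}. Lemma \ref{sew} is a simple instance of L\^e's stochastic sewing lemma \cite{Le20}, and Lemma \ref{weakIto} carries out in $L^1(\Omega)$ the Young argument that \cite{HW} carries out pathwise. What we add is the approximate solution \eqref{idea}, its error bound, and the resulting reduction of the theorem to the absorption argument. Only textbook results are used without proof.

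\subsection{Structure and notations}

Section \ref{sec2} collects elementary estimates. Section \ref{sec3} constructs the approximate solutions, and Section \ref{sec4} proves Theorem \ref{main}.

We write $x\lesssim y$ for $x\le cy$. Unless stated otherwise, constants depend only on $p$, $\phi$ and
\[
\Theta:=\big(T,d,\alpha,\Sigma,\beta,\eta,\kappa,c_0,\|b\|_{L^\infty_T\bC^{-\beta}},\|\dv b\|_{L^\infty_T\bC^{-\kappa}}\big).
\]
The norm $\|\cdot\|_\infty$ is the supremum over all variables, and $\|\cdot\|_p$ with $p<\infty$ is the norm of $L^p(\Omega)$. Null sets of times play no role, so essential suprema in time are read as suprema. We put
\[
\gamma:=1-\beta/\alpha\in(\tfrac12,1).
\]
For an interval $I\subset[0,T]$, let $\sC_I$ be the space of bounded Borel functions on $I\times\R^d$ that are continuous in $x$, and let
\[
[f]_\beta:=\sup_{s\in I}\|f(s)\|_{\bC^{-\beta}} .
\]
We use joint Borel measurability for functions of $(t,x)$. Asking for Bochner measurability in \eqref{Kry} gives the same class of solutions, as one sees by mollifying $f\in\sC_{[0,T]}$ in time.

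\section{Preliminary}\label{sec2}

\subsection{Besov spaces}

Let $\chi:\R^d\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge\frac32$. For $j\ge-1$, let $S_j$ be the Fourier multiplier with symbol $\chi(2^{-j}\xi)$. Set $\cR_{-1}:=S_{-1}$ and $\cR_j:=S_j-S_{j-1}$ for $j\ge0$. For $s\in\R$, the space $\bC^s$ consists of the tempered distributions $g$ with
\[
\|g\|_{\bC^s}:=\sup_{j\ge-1}2^{sj}\|\cR_jg\|_\infty<\infty .
\]

Let $\sB_j$ be the space of bounded functions with spectrum in the ball $\{|\xi|\le2^{j+1}\}$. For $j\ge0$, let $\sA_j$ be the subspace with spectrum in the annulus $\{2^{j-1}\le|\xi|\le2^{j+1}\}$, and put $\sA_{-1}:=\sB_{-1}$. Then $\cR_j$ maps $\bC^s$ into $\sA_j$, $S_j$ maps $\bC^s$ into $\sB_j$, and $S_{j+1}$ is the identity on $\sB_j$. If $g\in C_b$, then $S_kg=\sum_{j\le k}\cR_jg$ converges to $g$ pointwise and boundedly.

We use Bernstein's inequality \cite[Lemma 2.1]{BCD},
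\begin{equation}\label{Bern}
\|\nabla^kg\|_\infty\lesssim2^{kj}\|g\|_\infty,\qquad g\in\sB_j,\ k\in\mathbb N.
\end{equation}
The following bounds are immediate from \eqref{Bern} and the definition. For $s>0$ and $r\in\R$,
\begin{equation}\label{Bes}
\begin{gathered}
\|g\|_{\bC^{-s}}\lesssim\|g\|_\infty,\qquad \|S_jg\|_\infty\lesssim2^{sj}\|g\|_{\bC^{-s}},\qquad\|\nabla g\|_{\bC^{r-1}}\lesssim\|g\|_{\bC^r},\\
\|g\|_{\bC^s}\lesssim2^{sj}\|g\|_\infty\quad\text{if }g\in\sB_j .
\end{gathered}
\end{equation}
For $g\in\bC^r$ and $\varepsilon\in[0,1]$, the function $g*\phi_n$ belongs to $C_b^\infty$, and
\begin{equation}\label{moll}
\|g*\phi_n\|_{\bC^r}\le\|g\|_{\bC^r},\qquad\|g*\phi_n-g\|_{\bC^{r-\varepsilon}}\lesssim n^{-\varepsilon}\|g\|_{\bC^r}.
\end{equation}

The next lemma is the only product estimate we need.

\begin{lemma}\label{drift}
Let $\beta\in(0,1)$ and $\kappa\ge1$. For every vector field $h\in C_b^\infty$ and every $u\in\sB_j$,
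\[
\|h\cdot\nabla u\|_{\bC^{-\beta}}\lesssim2^{\kappa j}\big(\|h\|_{\bC^{-\beta}}+\|\dv h\|_{\bC^{-\kappa}}\big)\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
Normalize the last two factors to $1$. With $h':=S_{j+2}h$ we have
\[
h\cdot\nabla u=\sum_{k\ge j+3}\cR_kh\cdot\nabla u+\dv(uh')-u\dv h' .
\]
The $k$-th summand is $O(2^{\beta k}2^j)$ in the supremum norm. Its spectrum lies in $\{2^{k-2}\le|\xi|\le2^{k+1}\}$, so $\cR_i$ annihilates it unless $|i-k|\le2$. Hence the sum is $O(2^j)$ in $\bC^{-\beta}$. Since $uh'\in\sB_{j+2}$, \eqref{Bes} gives
\[
\|\dv(uh')\|_{\bC^{-\beta}}\lesssim2^{(1-\beta)j}\|uh'\|_\infty\lesssim2^j,\qquad\|u\dv h'\|_\infty\lesssim2^{\kappa j}.\qedhere
\]
\end{proof}

\subsection{\texorpdfstring{$\alpha$}{alpha}-stable processes}

Since $1<\alpha<2$, formula \eqref{nu} gives
\begin{equation}\label{scal}
\int_{\R^d}\big(|\lambda z|^2\wedge|\lambda z|\big)\,\nu(\mathrm dz)=c\lambda^\alpha<\infty,\qquad\lambda>0 .
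\end{equation}
Let $H$ be a bounded predictable matrix process, and let $M=\int_0^\cdot H_r\dif L_r$. For $h>0$ and bounded stopping times $\tau\le\tau'\le\tau+h$,
\begin{equation}\label{incr}
\E\big(1\wedge|M_{\tau'}-M_\tau|^2\big)\lesssim h,\qquad\E\sup_{t\le h}|M_t|\lesssim h^{1/2}+h,
\end{equation}
with constants depending on $\nu$ and the bound on $H$. Indeed, over a time span $h$, the jumps of $L$ of size at most $1$ contribute a martingale with second moment $O(h)$. The other jumps contribute a process whose variation has mean $O(h)$.

For a matrix $a$, define
\[
\sL_ag(x):=\int_{\R^d}\big(g(x+az)-g(x)-az\cdot\nabla g(x)\big)\,\nu(\mathrm dz).
\]
We write $\sL_\sigma u(s,x)$ for $(\sL_au(s))(x)$ with $a=\sigma(s,x)$.

Let $I=[t_0,t_1]$. We call $u$ a \emph{test function} on $I\times\R^d$ if $u(t,x)-u(s,x)=\int_s^t\p_ru(r,x)\dif r$ for a Borel function $\p_ru$, and if $u$, $\p_ru$ and all their $x$-derivatives are bounded. Suppose that $\mathrm dY_r=B_r\dif r+H_r\dif L_r$, with $B$ bounded and progressive. It\^o's formula, which extends to test functions by mollification in time, shows that
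\begin{equation}\label{Ito}
u(t,Y_t)-\int_{t_0}^t\big(\p_r+\sL_{H_r}+B_r\cdot\nabla\big)u(r,Y_r)\dif r\quad\text{is a martingale on }I.
\end{equation}
We also need the following standard converse.

\begin{lemma}\label{rep}
Let $M$ be c\`adl\`ag and adapted with $M_0=0$. Let $H$ be a predictable process of invertible matrices, with $H$ and $H^{-1}$ bounded. Suppose that $g(M_t)-\int_0^t\sL_{H_r}g(M_r)\dif r$ is a martingale for every $g\in C_b^\infty$. Then $M=\int_0^\cdot H_r\dif L_r$ for an $(\sF_t)$-$\alpha$-stable process $L$ with L\'evy measure $\nu$.
\end{lemma}

\begin{proof}
The martingale property for $g(x)=\e^{\mathrm i\xi\cdot x}$ identifies $M$ as a semimartingale and determines its characteristics \cite[Theorem II.2.42]{JS}. There is no drift and no Gaussian part, and the jump compensator is the image of $\nu(\mathrm dz)\dif r$ under $z\mapsto H_rz$. By \eqref{scal} and the symmetry of $\nu$, $M$ is a purely discontinuous local martingale. Hence so is $L:=\int_0^\cdot H_r^{-1}\dif M_r$, and its jump compensator is $\nu(\mathrm dz)\dif r$. A semimartingale with deterministic, time-homogeneous characteristics is an $(\sF_t)$-L\'evy process with those characteristics \cite[Corollary II.4.19]{JS}.
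\end{proof}

\subsection{Time-dependent L\'evy-type operators}

The operator $\sL_a$ commutes with translations, so it preserves $\sA_j$ and $\sB_j$. Let $K_j=2^{jd}K(2^j\,\cdot)$ be the convolution kernel of $S_{j+1}$, where $K$ is a Schwartz function.

\begin{lemma}\label{op}
For matrices with $|a|,|a'|\le c_0$, $j\ge-1$ and $g\in\sB_j$,
\begin{gather}
\|\sL_ag-\sL_{a'}g\|_\infty\lesssim2^{\alpha j}|a-a'|\,\|g\|_\infty,\qquad\|\sL_ag\|_\infty\lesssim2^{\alpha j}\|g\|_\infty,\label{op1}\\
\int_{\R^d}|y|^\eta\big(|\sL_aK_j(y)|+2^{\alpha j}|K_j(y)|\big)\dif y\lesssim2^{(\alpha-\eta)j}.\label{op2}
\end{gather}
\end{lemma}

\begin{proof}
Put $a_\tau:=a'+\tau(a-a')$. The integrands defining $\sL_ag(x)$ and $\sL_{a'}g(x)$ differ by
\[
\int_0^1\big(\nabla g(x+a_\tau z)-\nabla g(x)\big)\cdot(a-a')z\dif\tau .
\]
By \eqref{Bern}, this is bounded by $c|a-a'|\,\|g\|_\infty(|2^jz|^2\wedge|2^jz|)$. Now \eqref{scal} gives the first bound in \eqref{op1}, and the second is the case $a'=0$.

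Since $\sL_aK_j=2^{(\alpha+d)j}(\sL_aK)(2^j\,\cdot)$, it suffices to prove \eqref{op2} for $j=0$. That case follows from \eqref{scal} and
\[
\int_{\R^d}(1+|y|)\,|K(y+w)-K(y)-w\cdot\nabla K(y)|\dif y\lesssim|w|^2\wedge|w| .
\]
For this last bound, use Taylor's formula if $|w|\le1$, and estimate the three terms separately if $|w|>1$.
\end{proof}

For an interval $I=[t_0,t_1]$ of length $\delta\le1$, set
\[
\delta_j:=\delta\wedge2^{-\alpha j}.
\]
Splitting the sum at $2^{-\alpha j}\approx\delta$ gives
\begin{equation}\label{sum}
\sum_{j\ge-1}2^{\theta j}\delta_j\lesssim\delta^{1-\theta/\alpha},\qquad\theta\in(0,\alpha).
\end{equation}

The next lemma treats coefficients that do not depend on $x$. The decay estimate behind it is well known (compare \cite[Lemma 3.3]{CHZ20}); we include a proof.

\begin{lemma}\label{frozen}
Let $(a_s)_{s\in I}$ be a Borel family of matrices with $c_0^{-1}|\xi|\le|a_s\xi|\le c_0|\xi|$. Let $f\in\sC_I$ satisfy $f(s)\in\sA_j$ for all $s$. Then exactly one test function $v$ solves
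\[
\p_sv+\sL_{a_s}v+f=0,\qquad v(t_1)=0 .
\]
It takes values in $\sA_j$, and $\|v\|_\infty\lesssim\delta_j\|f\|_\infty$.
\end{lemma}

\begin{proof}
By \eqref{op1}, the operators $\sL_{a_s}$ are uniformly bounded on $\sA_j$. Picard iteration therefore gives an $\sA_j$-valued solution, which is a test function by \eqref{Bern}. By \eqref{Ito}, every solution satisfies
\[
v(s)=\int_s^{t_1}P_{s,r}f(r)\dif r,\qquad P_{s,r}g(x):=\E g\Big(x+\int_s^ra_t\dif L_t\Big).
\]
This proves uniqueness and the bound $\|v\|_\infty\le\delta\|f\|_\infty$, which settles the case $j=-1$. For $j\ge0$ it remains to show that
\begin{equation}\label{decay}
\|P_{s,r}g\|_\infty\lesssim\e^{-c2^{\alpha j}(r-s)}\|g\|_\infty,\qquad g\in\sA_j .
\end{equation}

By the scaling of $L$, we may take $j=0$ and $[s,r]=[0,\tau]$, with $\tau>0$ arbitrary. Write $\int_0^\tau a_t\dif L_t=Y+Y'$, where $Y$ comes from the jumps of size at most $\rho:=1/(3c_0)$ and $Y'$ is independent of $Y$. Averaging over $Y'$ does not increase the supremum norm, so we only consider $Y$. Its characteristic function is $\e^{-\Psi}$, where
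\[
\Psi(\xi)=\int_0^\tau\!\!\int_{|z|\le\rho}\big(1-\cos(\xi\cdot a_tz)\big)\,\nu(\mathrm dz)\dif t .
\]
On $U:=\{\frac14\le|\xi|\le3\}$, each derivative of $\Psi$ is $O(\tau)$. Moreover, $1-\cos w\ge w^2/3$ for $|w|\le1$, so {\bf (ND)} gives
\[
\Psi(\xi)\gtrsim\int_0^\tau\!\!\int_{\mathbb S^{d-1}}|a_t^{\top}\xi\cdot\theta|^2\,\Sigma(\mathrm d\theta)\dif t\gtrsim\tau,\qquad\xi\in U.
\]
Choose a smooth $\zeta$ supported in $U$ and equal to $1$ near $\{\frac12\le|\xi|\le2\}$. Then $\E g(\cdot+Y)=k*g$, where $k$ is the kernel of the multiplier $\zeta\e^{-\Psi}$, and
\[
\sup_x(1+|x|)^{d+1}|k(x)|\lesssim\|\zeta\e^{-\Psi}\|_{C^{d+1}}\lesssim(1+\tau)^{d+1}\e^{-c\tau}.
\]
Integrating in $x$ proves \eqref{decay}, with a smaller $c$.
\end{proof}

\section{Approximate solutions of nonlocal equations with singular L\'evy measures}\label{sec3}

In this section $I=[t_0,t_1]\subset[0,T]$ has length $\delta\le1$. The following statement replaces the solvability theory of \eqref{PDE}.

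\begin{theorem}\label{approx}
Under the assumptions of Theorem \ref{main}, there are $\delta_*\in(0,1]$ and $c>0$, depending only on $\Theta$, with the following property. If $\delta\le\delta_*$, $f\in\sC_I$ and $[f]_\beta\le1$, then there are test functions $u_j$, $j\ge-1$, with $u_j(t_1)=0$, such that the remainders
\[
g_{j,n}:=\big(\p_s+\sL_\sigma+b_n\cdot\nabla\big)u_j+\cR_jf
\]
belong to $\sC_I$ and
\begin{gather}
\sum_j\|u_j\|_\infty\le c\,\delta^\gamma,\label{A1}\\
\sum_j\sup_n\,[g_{j,n}]_\beta\le\tfrac12,\label{A2}\\
\sum_j\|g_{j,n}\|_\infty\le c\,(1+\|b_n\|_\infty)\quad\text{for every }n.\label{A3}
\end{gather}
\end{theorem}

\subsection{Zero-drift case}

\begin{proposition}\label{block}
Assume {\bf (H$^\sigma$)}. Let $f\in\sC_I$ take values in $\sA_j$. Then there is a $\sB_{j+1}$-valued test function $u$ with $u(t_1)=0$ such that
\[
\|u\|_\infty\lesssim\delta_j\|f\|_\infty,\qquad\|\p_su+\sL_\sigma u+f\|_\infty\lesssim2^{(\alpha-\eta)j}\delta_j\|f\|_\infty .
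\]
\end{proposition}

\begin{proof}
Assume $\|f\|_\infty=1$.

\smallskip\noindent
{\bf (Step 1: freezing.)} For $y\in\R^d$, write $\sL^y:=\sL_{\sigma(s,y)}$. Let $v^y$ be the solution of
\[
\p_sv^y+\sL^yv^y+f=0,\qquad v^y(t_1)=0,
\]
given by Lemma \ref{frozen}. Thus $\|v^y\|_\infty\lesssim\delta_j$. For $x,y\in\R^d$,
\[
(\p_s+\sL^y)(v^y-v^x)+(\sL^y-\sL^x)v^x=0 .
\]
The last term takes values in $\sA_j$. By \eqref{op1}, it is bounded by $c\,2^{\alpha j}\delta_j|x-y|^\eta\le c|x-y|^\eta$. Applying Lemma \ref{frozen} again, and then \eqref{op1}, we obtain
\begin{equation}\label{Hol}
\|v^y-v^x\|_\infty\lesssim\delta_j|x-y|^\eta,\qquad\|\sL^yv^y-\sL^xv^x\|_\infty\lesssim2^{\alpha j}\delta_j|x-y|^\eta .
\end{equation}

\smallskip\noindent
{\bf (Step 2: smoothing.)} By \eqref{Hol}, the bounded functions $v^y(s,y)$ and $(\sL^yv^y)(s,y)$ are continuous in $y$, and hence jointly Borel. Define
\[
u(s,x):=\int_{\R^d}K_j(x-y)\,v^y(s,y)\dif y .
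\]
This is a $\sB_{j+1}$-valued test function with $u(t_1)=0$ and $\|u\|_\infty\lesssim\delta_j$. Since $K_j*f=f$, we have
\begin{align*}
\sL_\sigma u(s,x)&=\int_{\R^d}(\sL^xK_j)(x-y)\,v^y(s,y)\dif y,\\
-(\p_su+f)(s,x)&=\int_{\R^d}K_j(x-y)\,(\sL^yv^y)(s,y)\dif y .
\end{align*}
If we replace the superscripts $y$ by $x$, both integrals become $(\sL^xv^x)(s,x)$, because convolution with $K_j$ commutes with $\sL^x$ and is the identity on $\sA_j$. Subtracting this common value gives
\begin{align*}
(\p_su+\sL_\sigma u+f)(s,x)={}&\int_{\R^d}(\sL^xK_j)(x-y)\,(v^y-v^x)(s,y)\dif y\\
&-\int_{\R^d}K_j(x-y)\,(\sL^yv^y-\sL^xv^x)(s,y)\dif y .
\end{align*}
By \eqref{Hol} and \eqref{op2}, both terms are $O(2^{(\alpha-\eta)j}\delta_j)$.
\end{proof}

\subsection{Distributional-drift case}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $u_j$ be the function given by Proposition \ref{block} for $\cR_jf$. The remainders $g_{j,n}$ are bounded, Borel and continuous in $x$. Since $\|\cR_jf\|_\infty\le2^{\beta j}$, we have $\|u_j\|_\infty\lesssim2^{\beta j}\delta_j$. Proposition \ref{block}, Lemma \ref{drift}, \eqref{moll} and \eqref{Bern} then give
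\begin{align*}
\sup_n\,[g_{j,n}]_\beta&\lesssim\big(2^{(\alpha+\beta-\eta)j}+2^{(\beta+\kappa)j}\big)\delta_j,\\
\|g_{j,n}\|_\infty&\lesssim\big(2^{(\alpha+\beta-\eta)j}+\|b_n\|_\infty2^{(\beta+1)j}\big)\delta_j .
\end{align*}
The four exponents $\beta$, $\alpha+\beta-\eta$, $\beta+\kappa$ and $\beta+1$ lie in $(0,\alpha)$. Hence \eqref{sum} yields \eqref{A1}, \eqref{A3} and
\[
\sum_j\sup_n\,[g_{j,n}]_\beta\lesssim\delta^{\frac{\eta-\beta}\alpha}+\delta^{\frac{\alpha-\beta-\kappa}\alpha}.
\]
Choosing $\delta_*$ small gives \eqref{A2}.
\end{proof}

\section{Well-posedness of SDEs with \texorpdfstring{$\bC^{-\beta}$}{Besov} drifts}\label{sec4}

Throughout this section, the assumptions of Theorem \ref{main} are in force.

\subsection{The Krylov class}

The first lemma reduces Krylov's estimate to a bound on conditional expectations. It uses only that $\gamma\in(\frac12,1)$.

\begin{lemma}\label{sew}
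Let $V_t=\int_0^tF_r\dif r$, with $F$ bounded and progressive. Suppose that
\[
\big|\E[V_t-V_s\mid\sF_s]\big|\le\ell\,(t-s)^\gamma,\qquad0\le s<t\le T .
\]
Then, for $p\ge2$, $\|V_t-V_s\|_p\le c\,\ell\,(t-s)^\gamma$, where $c$ depends only on $p$ and $\gamma$.
\end{lemma}

\begin{proof}
The number $N:=\sup_{s<t}(t-s)^{-\gamma}\|V_t-V_s\|_p$ is finite because $F$ is bounded. Divide $[s,t]$ into $k$ equal parts. Write each increment of $V$ as its conditional mean plus a martingale difference $d_i$. Burkholder's inequality $\|\sum_id_i\|_p\le c_p(\sum_i\|d_i\|_p^2)^{1/2}$ gives
\[
N\le k^{1-\gamma}\ell+2c_pk^{\frac12-\gamma}N .
\]
Choose $k$ so that $2c_pk^{\frac12-\gamma}\le\frac12$.
\end{proof}

The second lemma is It\^o's formula in expectation. We need it only for test functions.

\begin{lemma}\label{weakIto}
Let $X$ be a weak solution satisfying \eqref{Kry} with $p=2$. Then $X$ is continuous in probability. For every test function $u$ on $[t_0,t_1]\times\R^d$ and every bounded $\sF_{t_0}$-measurable $Z$,
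\[
\E\big[Z\big(u(t_1,X_{t_1})-u(t_0,X_{t_0})\big)\big]=\lim_{n\to\infty}\E\Big[Z\int_{t_0}^{t_1}\big(\p_r+\sL_\sigma+b_n\cdot\nabla\big)u(r,X_r)\dif r\Big].
\]
\end{lemma}

\begin{proof}
In this proof, constants may depend on $u$ and on the constant in \eqref{Kry}. Set
\[
A^n_t:=\int_0^tb_n(r,X_r)\dif r,\qquad Y^n_t:=X_0+A^n_t+\int_0^t\sigma(r,X_{r-})\dif L_r .
\]
By Definition \ref{def}, $\|Y^n_t-X_t\|_2\to0$ for each $t$. By \eqref{Kry}, \eqref{moll} and \eqref{incr}, uniformly in $n$,
\begin{equation}\label{reg}
\|A^n_t-A^n_s\|_2\lesssim|t-s|^\gamma,\qquad\big\|1\wedge|Y^n_t-Y^n_s|\big\|_2\lesssim|t-s|^{1/2}.
\end{equation}
The second bound passes to $X$, which is therefore continuous in probability.

Apply \eqref{Ito} to $Y^n$. By bounded convergence, we may replace $Y^n$ by $X$ as $n\to\infty$ in every term except the drift term. In the drift term, this replacement costs
\[
J^n:=\int_{t_0}^{t_1}G^n_r\cdot\mathrm dA^n_r,\qquad G^n_r:=\nabla u(r,Y^n_r)-\nabla u(r,X_r).
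\]
It remains to show that $\|J^n\|_1\to0$. Since $\nabla u$ is bounded and Lipschitz in $(r,x)$, we have $\|G^n_r\|_2\to0$ for each $r$, and $\|G^n_r-G^n_s\|_2\lesssim|r-s|^{1/2}$ uniformly in $n$.

Let $J^n_k$ be the left-point Riemann sum for $J^n$ over the partition into $2^k$ equal parts. As $b_n$ is bounded, $J^n_k\to J^n$ in $L^1(\Omega)$ when $k\to\infty$. The difference $J^n_{k+1}-J^n_k$ is a sum of $2^k$ products of an increment of $G^n$ with an increment of $A^n$. By Cauchy--Schwarz, its $L^1$ norm is $O(2^{k(1/2-\gamma)})$. Summing the geometric series gives
\[
\|J^n\|_1\le\|J^n_k\|_1+c\,2^{k(1/2-\gamma)} .
\]
For fixed $k$, $\|J^n_k\|_1\to0$ by Cauchy--Schwarz and \eqref{reg}. Let $n\to\infty$ and then $k\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It is convenient to work on $\R_+$, with $b=0$ and $\sigma$ equal to the identity after time $T$. Let $\sigma_m(t):=\sigma(t)*\phi_m$. Then $\|\sigma_m-\sigma\|_\infty\lesssim m^{-\eta}$, so for large $m$ the coefficient $\sigma_m$ satisfies {\bf (H$^\sigma$)} with constant $2c_0$. We consider only such $m$. The coefficients $b_m$ and $\sigma_m$ are bounded and Lipschitz in $x$, so there is a strong solution of
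\[
\mathrm dX^m_t=b_m(t,X^m_t)\dif t+\sigma_m(t,X^m_{t-})\dif L_t,\qquad X^m_0\sim\mu .
\]

\begin{lemma}\label{unif}
For $p\in[1,\infty)$ and $f\in\sC_{[0,T]}$, the process $X^m$ satisfies \eqref{Kry} with a constant depending only on $p$ and $\Theta$.
\end{lemma}

\begin{proof}
We apply Theorem \ref{approx} with $\sigma_m$ in place of $\sigma$; the resulting $\delta_*$ and $c$ do not depend on $m$. Let $I=[t_0,t_1]$ have length $\delta\le\delta_*$, and let $Z$ be bounded and $\sF_{t_0}$-measurable with $\E|Z|\le1$. Define
\[
\Lambda(f):=\E\Big[Z\int_If(r,X^m_r)\dif r\Big],\qquad N:=\sup\big\{|\Lambda(f)|:f\in\sC_I,\ [f]_\beta\le1\big\}.
\]
For $[f]_\beta\le1$, formula \eqref{Ito} applied to $u_j$ reads
\[
\Lambda(\cR_jf)=\E\big[Zu_j(t_0,X^m_{t_0})\big]+\Lambda(g_{j,m}).
\]
By bounded convergence, $\Lambda(f)=\sum_j\Lambda(\cR_jf)$. Hence \eqref{A1} gives
\[
|\Lambda(f)|\le c\,\delta^\gamma+\sum_j|\Lambda(g_{j,m})| .
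\]
Since $|\Lambda(g)|\le\|g\|_\infty$, the bound \eqref{A3} shows that $N<\infty$. Then \eqref{A2} gives $N\le c\delta^\gamma+N/2$, so $N\le2c\delta^\gamma$. As $Z$ is arbitrary,
\[
\Big|\E\Big[\int_{t_0}^{t_1}f(r,X^m_r)\dif r\,\Big|\,\sF_{t_0}\Big]\Big|\lesssim(t_1-t_0)^\gamma[f]_\beta .
\]
This extends to all subintervals of $[0,T]$ by cutting them into at most $1+T/\delta_*$ pieces. Lemma \ref{sew} gives the claim for $p\ge2$, and hence for all $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\bf (Existence)} Write $X^m=X^m_0+A^m+M^m$, where $A^m$ is the drift integral and $M^m$ is the stochastic integral. By Lemma \ref{unif}, $\E|A^m_t-A^m_s|^2\lesssim|t-s|^{2\gamma}$. Since $2\gamma>1$, Kolmogorov's criterion shows that $(A^m)$ is tight in $C(\R_+;\R^d)$. By \eqref{incr} and Aldous's criterion \cite[Theorem VI.4.5]{JS}, $(M^m)$ is tight in the Skorokhod space $D(\R_+;\R^d)$.

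By Skorokhod's representation theorem, we may pass to a subsequence and change the probability space so that $(X^m_0,A^m,M^m)\to(X_0,A,M)$ almost surely. Put $X:=X_0+A+M$, and let $(\sF_t)$ be the usual augmentation of the filtration generated by $(X_0,A,M)$. Almost surely, $M^m_r\to M_r$ and $X^m_r\to X_r$ at every continuity point $r$ of $M$, hence for almost every $r$.

\smallskip
\emph{Krylov's estimate.} For $f\in\sC_{[0,T]}$, the integrals $\int_{t_0}^{t_1}f(r,X^m_r)\dif r$ converge almost surely to $\int_{t_0}^{t_1}f(r,X_r)\dif r$. Lemma \ref{unif} and Fatou's lemma give \eqref{Kry} for such $f$. For $f\in L^1_TC_b$, apply this to $f(r)\mathbf 1_{\{\|f(r)\|_\infty\le k\}}$ and let $k\to\infty$.

\smallskip
\emph{The drift.} Choose $\beta'$ with $\beta<\beta'<\eta\wedge(\alpha-\kappa)$. All our hypotheses hold with $\beta'$ in place of $\beta$, and so does Lemma \ref{unif}. Together with \eqref{moll}, this gives
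\[
\Big\|A^m_t-\int_0^tb_n(r,X^m_r)\dif r\Big\|_2\lesssim[b_m-b_n]_{\beta'}\lesssim m^{\beta-\beta'}+n^{\beta-\beta'} .
\]
Letting $m\to\infty$ and using Fatou's lemma, we obtain
\begin{equation}\label{ident}
\Big\|A_t-\int_0^tb_n(r,X_r)\dif r\Big\|_2\lesssim n^{\beta-\beta'}\longrightarrow0 .
\end{equation}

\smallskip
\emph{The noise.} Let $g\in C_b^\infty$. By \eqref{Ito},
\[
g(M^m_t)-\int_0^t\sL_{\sigma_m(r,X^m_r)}g(M^m_r)\dif r
\]
is a martingale for the filtration generated by $(X^m_0,A^m,M^m)$. On bounded time intervals it is bounded uniformly in $m$. The map $(a,x)\mapsto\sL_ag(x)$ is continuous and $\sigma_m\to\sigma$ uniformly. So the martingale identity, tested against bounded continuous functions of finitely many past values, passes to the limit at all times at which $M$ is almost surely continuous. These times are dense. By right-continuity,
\[
g(M_t)-\int_0^t\sL_{\sigma(r,X_{r-})}g(M_r)\dif r
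\]
is an $(\sF_t)$-martingale. Lemma \ref{rep} provides an $(\sF_t)$-$\alpha$-stable process $L$ with L\'evy measure $\nu$ such that $M=\int_0^\cdot\sigma(r,X_{r-})\dif L_r$. Thus $X$ is a weak solution.

\medskip\noindent
{\bf (Uniqueness)} Let $X$ and $X'$ be weak solutions with initial law $\mu$ that satisfy \eqref{Kry} with $p=2$. Let $0=s_0<s_1<\dots<s_k\le T$ have gaps at most $\delta_*$. We show by induction on $i$ that $(X_{s_0},\dots,X_{s_i})$ and $(X'_{s_0},\dots,X'_{s_i})$ have the same law. This suffices, since every finite set of times is contained in such a grid.

The claim holds for $i=0$. Assume it holds for some $i<k$, and let $I:=[s_i,s_{i+1}]$. For a bounded Borel function $F$, put $Z:=F(X_{s_0},\dots,X_{s_i})$ and $Z':=F(X'_{s_0},\dots,X'_{s_i})$. Define
\[
D(f):=\E\Big[Z\int_If(r,X_r)\dif r\Big]-\E'\Big[Z'\int_If(r,X'_r)\dif r\Big]
\]
and $N:=\sup\{|D(f)|:f\in\sC_I,\ [f]_\beta\le1\}$. By \eqref{Kry}, $N<\infty$.

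Let $[f]_\beta\le1$, and take $u_j$ and $g_{j,n}$ from Theorem \ref{approx}. Apply Lemma \ref{weakIto} to $u_j$ for both solutions and subtract. The terms at time $s_{i+1}$ vanish, and those at time $s_i$ cancel by the induction hypothesis. Therefore $D(\cR_jf)=\lim_nD(g_{j,n})$, and \eqref{A2} gives
\[
|D(f)|\le\sum_j|D(\cR_jf)|\le N\sum_j\sup_n\,[g_{j,n}]_\beta\le\frac N2 .
\]
Hence $N=0$. Taking $f(r,x)=h(r)g(x)$, with $h$ bounded and Borel and $g\in C_b$, we get
\[
\E[Zg(X_r)]=\E'[Z'g(X'_r)]
\]
for almost every $r\in I$. Both sides are continuous in $r$ by Lemma \ref{weakIto}, so equality holds at $r=s_{i+1}$. This completes the induction.

\medskip
Finally, the proof of \eqref{ident} is unchanged if $b_n$ is formed with another mollifier. The process constructed above is therefore a weak solution for every choice of $\phi$, and by uniqueness the law does not depend on $\phi$.
\end{proof}

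\end{document}
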